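\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{A simpler $\frac43$-approximation algorithm for the maximum internal spanning tree problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A simpler $\frac43$-approximation algorithm for MIST}
\institute{}
\maketitle

\begin{abstract}
Li and Zhu proved that a spanning tree with the largest number of internal vertices can be approximated within $\frac43$ in polynomial time. Their proof and its later simplification both apply reduction rules to the graph and then call Hartvigsen's algorithm for maximum triangle-free path-cycle covers. We give a short proof that needs neither. An ordinary maximum weight matching yields a multigraph of degree at most three whose weight bounds the optimum. Depth-first search, with at most one local repair per component, turns this multigraph into the required tree.
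\end{abstract}

\section{Introduction}

In the \emph{Maximum Internal Spanning Tree} problem (MIST), one is given a connected graph and seeks a spanning tree with as many non-leaves as possible. The problem contains the Hamilton path problem and is therefore NP-hard.

Prieto and Sloper \cite{PS} obtained the performance ratio $2$ by local search, and Salamon and Wiener \cite{SW} obtained it by depth-first search. Deeper local searches gave $\frac53$ \cite{KS} and $\frac32$ \cite{LCCW}. Li and Zhu \cite{LZ} reached $\frac43$. Chen, Harada, Guo and Wang \cite{CHGW} gave a simpler proof of that ratio and refined it to $\frac{17}{13}$, which remains the best ratio we know of. For the vertex weighted problem, Chen et al.\ \cite{CLW} obtained the ratio $2$ from a maximum weight matching, and Zhang and Zhang \cite{ZZ} recently obtained $\frac{10}{7}$. Biniaz \cite{Bi} obtained $\frac43+\epsilon$ on weighted cubic graphs by depth-first search.

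The simplest earlier proof of the ratio $\frac43$ known to us is in \cite[Section 3]{CHGW}. It applies four reduction rules recursively, computes a maximum triangle-free path-cycle cover, rebuilds the cover by three further operations, and then assembles a tree. Like \cite{LZ}, it obtains the cover from the long and intricate algorithm of Hartvigsen \cite{Ha}. Triangles have to be excluded there because a triangle has three edges but may supply only two internal vertices.

We reprove the theorem of Li and Zhu with a different relaxation, in which a vertex may have degree three and an edge may be taken twice. Roughly speaking, an optimal tree gives three units of degree per internal vertex, and depth-first search recovers one internal vertex per four units of degree. Triangles are allowed, the graph is never reduced, and the solution of the relaxation is never rebuilt. The only substantial result we quote is that a maximum weight matching can be found in polynomial time.

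Several ingredients are borrowed. Bounding the optimum by disjoint paths is the idea of \cite{LZ}, and obtaining these paths by letting vertices pick children is from \cite{CHGW}. Adding a matching to the paths is modelled on Serdyukov's algorithm for the maximum travelling salesman problem \cite{Se}. The independence of the leaves of a depth-first search tree was exploited in \cite{Sa,SW,Bi}, and our repairs are edge exchanges of the kind used in \cite{KS,LCCW}. To our knowledge, the relaxation and its use for MIST are new.

Section \ref{prelim} fixes notation. Section \ref{bound} defines the relaxation and compares it with the optimum. Section \ref{grow} constructs the tree and proves the theorem. Section \ref{conclusion} concludes.

\section{Preliminaries}\label{prelim}

Let $G=(V,E)$ be a connected undirected simple graph with at least two vertices. A vertex of a tree is a \emph{leaf} if its degree is $1$, and \emph{internal} if its degree is at least $2$. We write $i(T)$ for the number of internal vertices of a tree $T$.

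Fix a root $r\in V$; the algorithm will try every choice. Let $A$ consist of $r$ and all cut vertices of $G$. The vertices outside $A$ are called \emph{ordinary}. The \emph{score} $s(T)$ of a subtree $T$ of $G$ is the number of its ordinary internal vertices. A cut vertex is internal in every spanning tree, so every spanning tree $T$ satisfies
\begin{equation}\label{score}
i(T)\ \ge\ s(T)+|A|-1,\qquad\text{with equality if $r$ is a leaf of $T$.}
\end{equation}

We use two standard facts. A matching of maximum weight in a graph with integer edge weights can be found in polynomial time \cite{Ed}. In a connected multigraph with a depth-first search tree, every edge joins a vertex to one of its descendants.

\section{A bound from a multigraph of degree at most three}\label{bound}

An edge $uv$ of $G$ is \emph{usable} if $r\notin\{u,v\}$, there is a path from $r$ to $u$ in $G-v$, and there is a path from $r$ to $v$ in $G-u$. A \emph{frame} is a multigraph $K$ on $V$ such that
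\begin{itemize}
\item[(1)] $K$ has at most two copies of each usable edge, and no other edges;
\item[(2)] ordinary vertices have degree at most $3$, and vertices of $A$ have degree at most $2$.
\end{itemize}
For $X\subseteq V$, let $d(X)$ be the sum of the degrees in $K$ of the vertices of $X$, and let $w(X)=d(X\setminus A)$. For a subgraph $H$ of $G$ or $K$, we abbreviate $w(V(H))$ to $w(H)$. A frame is \emph{maximum} if its \emph{weight} $w(K)$ is as large as possible.

\begin{lemma}\label{compute}
A maximum frame can be found in polynomial time.
\end{lemma}

\begin{proof}
We use the standard reduction of degree constraints to matching, due to Tutte. Take two copies of each usable edge, and let $c_e$ be the number of ordinary ends of a copy $e$. Then $w(K)=\sum_{e\in K}c_e$. Create three clones of each ordinary vertex and two clones of each vertex of $A$. For each copy $e=uv$, create adjacent vertices $e_u,e_v$, join $e_u$ to the clones of $u$ and $e_v$ to the clones of $v$, and give all these edges weight $c_e$.

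Given a matching, the copies $e$ with both $e_u$ and $e_v$ matched to clones form a frame $K$, and the matching weighs at most $w(K)+\sum_e c_e$. Every frame arises from a matching that attains this bound. So a maximum weight matching gives a maximum frame. \qed
\end{proof}

\begin{lemma}\label{upper}
For every spanning tree $T^*$, there is a frame of weight at least $3s(T^*)-(|A|-1)$.
\end{lemma}

\begin{proof}
Root $T^*$ at $r$, and let each ordinary internal vertex $u$ pick one child $v$. The edge $uv$ is usable, since the tree path from $r$ to $u$ avoids $v$ and $G-u$ is connected. The $s(T^*)$ picked edges form vertex-disjoint downward paths, on which only the last vertex can belong to $A$. Doubling the first, third, fifth, \dots\ edge of each path gives a frame.

On a path with $j\ge1$ edges, the first $j$ vertices are ordinary and have degrees $2,3,\dots,3$. So the path has weight at least $3j-1$, and at least $3j$ if its last vertex is ordinary. At most $|A|-1$ paths end in $A$, because none contains $r$. \qed
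\end{proof}

\section{How to grow a spanning tree from a frame}\label{grow}

Fix a frame $K$. We construct a spanning tree $T$ with $4s(T)\ge w(K)$ by starting from $r$ and attaching the components of $K$ one at a time.

\subsection{Search of a component}

Let $C$ be a component of $K$, and let $D$ be a depth-first search tree of $C$ from a vertex $v$. The edges of $C$ outside $D$ are called \emph{spare}; these include the second copy of any doubled edge of $D$. Let $L$ be the set of ordinary vertices of $C$ with no child in $D$, and let $k$ be the number of ordinary vertices of $C$ with a child. We call $D$ \emph{tight} if $w(C)>4k$.

\begin{lemma}\label{search}
We have $w(C)\le 4k+2$. If $D$ is tight, then $L\ne\emptyset$, every ordinary vertex with a child has degree $3$ in $K$, and every spare edge has its lower end in $L$.
\end{lemma}

\begin{proof}
If $C$ is a single vertex, then $w(C)=0$. Otherwise $N=V(C)\setminus L$ spans a nonempty subtree of $D$, so the number $m$ of edges of $C$ inside $N$ is at least $|N|-1=k+a-1$, where $a=|N\cap A|$. No edge of $C$ joins two vertices of $L$, so $d(L)=d(N)-2m$. Hence
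\[
w(C)=d(N\setminus A)+d(L)=2d(N\setminus A)+d(N\cap A)-2m\le 6k+2a-2(k+a-1)=4k+2 .
\]
A vertex of $N\setminus A$ of degree less than $3$, or a spare edge inside $N$, lowers this bound by $2$. If $L=\emptyset$, then $w(C)\le 3k$. \qed
\end{proof}

\subsection{Repair of a tight search tree}

It remains to pay for the additive $2$ in Lemma \ref{search}. Call a subtree of $G$ \emph{open} if it has an ordinary leaf that is adjacent in $G$ to a vertex outside the subtree.

\begin{lemma}\label{repair}
Let $T$ be a subtree of $G$ that contains $r$ and is disjoint from $C$. Let $uv\in E$, where $v$ is the root of $D$ and $u\in V(T)$ is not an ordinary leaf of $T$. Put $T'=T+uv+D$. If $D$ is tight, then we can find in polynomial time a subtree of $G$ on $V(T')$ that either has score greater than $s(T')$, or has score $s(T')$ and is open.
\end{lemma}

\begin{proof}
Call a vertex of $C$ \emph{solid} if it belongs to $A$ or has at least two children in $D$. An ordinary solid vertex has degree at least $3$ in $T'$, so a solid vertex can lose one tree edge without affecting the score. Call a vertex of $C$ \emph{thin} if it is ordinary and has exactly one child. Every vertex of $C$ is solid, thin, or in $L$. A thin vertex meets at most two edges of $D$, so Lemma \ref{search} gives:
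\begin{equation}\label{thin}
\text{every thin vertex has a spare edge to a descendant in $L$.}
\end{equation}

Suppose that a thin vertex $p$ has a solid child $q$. Take a spare edge $px$ as in (\ref{thin}), and replace $pq$ by $px$. The result is a tree in which $x$ has become internal, so the score rises and we are done.

We may therefore assume that no thin vertex has a solid child. The non-solid vertices of $C$ then form disjoint maximal downward paths, each ending in a vertex of $L$. We call these paths \emph{legs}. There is at least one, since $L\neq\emptyset$. We finish in three steps.

\smallskip
(a) \emph{Every leg is a clique of $G$ and hangs from a solid vertex.}
Let $x$ be the bottom vertex of a leg. By (\ref{thin}), every other vertex of the leg has a spare edge to $x$. As $x$ has degree at most $3$ in $K$, the leg has at most three vertices, and they are pairwise adjacent. If the leg contained $v$, it would be all of $C$, and $v$ would be thin because $w(C)>0$. Having no parent in $D$, the vertex $v$ would have two spare edges to $x$. These leave no room at $x$ for another thin vertex, so $K$ would contain three copies of $vx$, which is impossible.

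Consequently, a leg hanging from a vertex $b$ can be rearranged in any order whose top vertex is adjacent to $b$ in $G$. This does not change the score.

\smallskip
(b) \emph{A leg $P$ hanging from $b$ can be rearranged so that its bottom vertex $x$ has a neighbour $y\notin V(P)\cup\{b\}$ in $G$.}
Let $t$ be the top of $P$. The edge $bt$ is usable, so $G-b$ has a path from $t$ to $r$. Hence some vertex $x$ of $P$ has a neighbour $y\notin V(P)\cup\{b\}$. Choose $x\ne t$ if possible. If $x\ne t$ or $P$ has one vertex, keep $t$ on top and put $x$ at the bottom. Otherwise, since $t$ is not a cut vertex, another vertex of $P$ has a neighbour outside $P$. By the choice of $x$, that neighbour is $b$. Put this vertex on top and $x=t$ at the bottom.

\smallskip
(c) \emph{The exchange.}
Apply (b) to one leg. If $y\notin V(T')$, the tree is open and we are done. Otherwise let $bz$ be the first edge of the tree path from $b$ to $y$, and replace $bz$ by $xy$. This gives a tree in which $x$ has become internal. Since $b$ is solid, only $z$ can reduce the score. It does not do so if $z$ is solid, or if $z=y$, or if $z=u$, since $u$ belongs to $A$ or is already internal in $T$.

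The only remaining possibility is that $z$ is the top of another leg and $y$ is a lower vertex of that leg. In this case, before the exchange, rearrange that leg with $z$ on top and $y$ at the bottom. Then $y$ also becomes internal, which makes up for $z$. So the score rises in every case. \qed
\end{proof}

\subsection{Assembly of the tree}

The root $r$ meets no usable edge, so it is a component of $K$ by itself. Algorithm \ref{alg} attaches the other components.

\begin{algorithm}
\caption{Grow$(G,r)$.}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A connected graph $G$ and a vertex $r$.
\ENSURE A spanning tree of $G$.
\STATE Find a maximum frame $K$, and let $T$ consist of $r$ alone. (Lemma \ref{compute})
\WHILE{$V(T)\ne V$}
\STATE Choose $uv\in E$ with $u\in V(T)$ and $v\notin V(T)$, where $u$ is an ordinary leaf of $T$ if $T$ is open.
\STATE Find a depth-first search tree $D$, rooted at $v$, of the component of $K$ containing $v$.
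\STATE Put $T'=T+uv+D$. If $T$ is not open and $D$ is tight, repair $T'$. (Lemma \ref{repair})
\STATE Replace $T$ by $T'$.
\ENDWHILE
\STATE Return $T$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{assemble}
The tree $T$ returned by Grow$(G,r)$ satisfies $4s(T)\ge w(K)$.
\end{lemma}

\begin{proof}
The set $V(T)$ is always a union of components of $K$. Put $\sigma(T)=4s(T)-w(T)$. We show that, throughout the algorithm,
\begin{equation}\label{inv}
\sigma(T)\ge0,\qquad\text{or}\qquad \sigma(T)\ge-2\ \text{ and $T$ is open.}
\end{equation}
This suffices, since a spanning tree is not open. Initially $\sigma(T)=0$. Consider one iteration, with $k$ as in Lemma \ref{search}.

If $T$ is open, then $u$ becomes internal, so $s(T')=s(T)+k+1$. Hence $\sigma(T')\ge-2+4(k+1)-(4k+2)=0$.

If $T$ is not open, then $\sigma(T)\ge0$, and $s(T')=s(T)+k$ before any repair. If $D$ is not tight, this gives $\sigma(T')\ge0$. If $D$ is tight, it gives $\sigma(T')\ge-2$, and the repair either raises $\sigma(T')$ by at least $4$, or leaves it unchanged and yields an open tree. So (\ref{inv}) is preserved. \qed
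\end{proof}

\begin{theorem}
There is a polynomial-time algorithm that, given a connected undirected simple graph, finds a spanning tree with at least $\frac34$ times the maximum possible number of internal vertices.
\end{theorem}

\begin{proof}
A one-vertex graph is trivial. Otherwise run Grow$(G,r)$ for every $r\in V$ and keep the best tree. This takes polynomial time. Let $T^*$ be an optimal tree, and consider a run in which $r$ is a leaf of $T^*$. By (\ref{score}) and Lemmas \ref{assemble} and \ref{upper}, its output $T$ satisfies
\[
4\,i(T)\ \ge\ w(K)+4(|A|-1)\ \ge\ 3s(T^*)+3(|A|-1)\ =\ 3\,i(T^*).
\]
\qed
\end{proof}

\subsection{An example}

Let $G$ consist of two disjoint triangles $vtx$ and $v't'x'$, the edge $vv'$, and a root $r$ adjacent to $v$, $x$ and $x'$. Then $A=\{r\}$. Doubling $tx$ and $t'x'$ in $G-r$ gives a maximum frame, of weight $18$. Suppose that the algorithm enters by $rv$ and searches along $v,t,x$ and $v,v',t',x'$. Then $k=4$, so the bound of Lemma \ref{search} is attained. The only solid vertex is $v$, and the legs are $t,x$ and $v',t',x'$. Repairing with the first leg replaces $vr$ by $xr$, and gives the Hamilton path $r,x,t,v,v',t',x'$.

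\section{Conclusion}\label{conclusion}

The ratio $\frac43$ for MIST follows from maximum weight matching and depth-first search, without reduction rules or triangle-free covers. We have not tried to optimize the running time, and we do not improve on the ratio $\frac{17}{13}$ of \cite{CHGW}. It would be interesting to know whether frames can reach that ratio, and whether they extend to the vertex weighted problem.

\begin{thebibliography}{13}

\bibitem{Bi} A. Biniaz.
Better approximation algorithms for maximum weight internal spanning trees in cubic graphs and claw-free graphs.
J. Graph Algorithms Appl. {\bfseries 26(2)} (2022) 209--224

\bibitem{CHGW} Z.-Z. Chen, Y. Harada, F. Guo, L. Wang.
An approximation algorithm for maximum internal spanning tree.
J. Comb. Optim. {\bfseries 35} (2018) 955--979. Section numbers refer to arXiv:1608.00196

\bibitem{CLW} Z.-Z. Chen, G. Lin, L. Wang, Y. Chen, D. Wang.
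Approximation algorithms for the maximum weight internal spanning tree problem.
Algorithmica {\bfseries 81} (2019) 4167--4199

\bibitem{Ed} J. Edmonds.
Maximum matching and a polyhedron with 0,1-vertices.
J. Res. Nat. Bur. Standards {\bfseries 69B} (1965) 125--130

\bibitem{Ha} D. Hartvigsen.
Extensions of matching theory.
Ph.D. thesis, Carnegie-Mellon University (1984)

\bibitem{KS} M. Knauer, J. Spoerhase.
Better approximation algorithms for the maximum internal spanning tree problem.
Algorithmica {\bfseries 71} (2015) 797--811

\bibitem{LCCW} W. Li, Y. Cao, J. Chen, J. Wang.
Deeper local search for parameterized and approximation algorithms for maximum internal spanning tree.
Inf. Comput. {\bfseries 252} (2017) 187--200

\bibitem{LZ} X. Li, D. Zhu.
A $\frac43$-approximation algorithm for finding a spanning tree to maximize its internal vertices.
arXiv:1409.3700 (2014)

\bibitem{PS} E. Prieto, C. Sloper.
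Either/or: using vertex cover structure in designing FPT-algorithms -- the case of $k$-internal spanning tree.
WADS 2003, LNCS {\bfseries 2748} (2003) 474--483

\bibitem{SW} G. Salamon, G. Wiener.
On finding spanning trees with few leaves.
Inf. Process. Lett. {\bfseries 105(5)} (2008) 164--169

\bibitem{Sa} C. Savage.
Depth-first search and the vertex cover problem.
Inf. Process. Lett. {\bfseries 14(5)} (1982) 233--235

\bibitem{Se} A. I. Serdyukov.
An algorithm with an estimate for the travelling salesman problem of the maximum (in Russian).
Upravlyaemye Sistemy {\bfseries 25} (1984) 80--86

\bibitem{ZZ} Z. Zhang, A. Zhang.
Improved approximation algorithms for two spanning tree problems.
arXiv:2612.16418 (2026)

\end{thebibliography}
\end{document}
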